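\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\thet}{\vartheta}
\newcommand{\thetah}{\hat\vartheta}
\newcommand{\thetat}{\tilde\vartheta}
\newcommand{\tmin}{\underline{\vartheta}}
\newcommand{\tmax}{\overline{\vartheta}}
\newcommand{\kmin}{\underline{\kappa}}
\newcommand{\kmax}{\overline{\kappa}}
\newcommand{\vv}{\mathbf v}
\newcommand{\vu}{\mathbf u}
\newcommand{\vz}{\mathbf z}
\newcommand{\ve}{\mathbf e}
\renewcommand{\S}{\mathbf S}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathcal G}
\newcommand{\Gh}{\hat{\mathcal G}}
\newcommand{\cE}{\mathcal E}
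\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\Lv}{\Lambda_{v}}
\newcommand{\Lt}{\Lambda_{\vartheta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\intO}[1]{\int_\Omega #1\dd x}
\newcommand{\nm}[1]{\|#1\|}

\begin{document}

\title[Optimal decay for a non-Newtonian Navier--Stokes--Fourier system]{On the optimal rate of stabilization for non-Newtonian Navier--Stokes--Fourier-like systems with $p\ge 6/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an incompressible heat-conducting fluid of power-law type in a bounded three-dimensional Lipschitz domain, with no-slip boundary conditions and a nonuniform boundary temperature. Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y constructed global solutions for power-law exponents $p>6/5$ and proved the exponential stability of the steady state for $p\ge8/5$. We close this gap: for every $p\ge 6/5$, all such solutions converge exponentially in the energy space $L^2\times L^1$.

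We also find the optimal rate. For arbitrarily large data it is the smaller of the principal eigenvalues of the linearized Stokes and heat operators. The endpoint estimate holds if the material coefficients are Dini continuous, and this condition cannot be weakened.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the long time behaviour of the system
\begin{align}
\partial_t\vv+\diver(\vv\otimes\vv)-\diver\S&=-\nabla\pi,\qquad \diver\vv=0,\label{mom}\\
\partial_t\thet+\diver(\thet\vv)-\diver(\kappa(\thet)\nabla\thet)&=\S:\D\vv\label{heat}
\end{align}
in $(0,\infty)\times\Omega$, where $\Omega\subset\R^3$ is a bounded Lipschitz domain. The unknowns are the velocity $\vv$, the pressure $\pi$ and the temperature $\thet$, and $\D\vv$ is the symmetric part of $\nabla\vv$. We prescribe
\begin{equation}\label{ibc}
(\vv,\thet)(0)=(\vv_0,\thet_0)\ \text{ in }\Omega,\qquad (\vv,\thet)=(\mathbf 0,\thetah)\ \text{ on }(0,\infty)\times\partial\Omega .
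\end{equation}
The stress is $\S=\S^*(\thet,\D\vv)$. The maps $\kappa$ and $\S^*$ are continuous, $\S^*$ has symmetric values, and for some $\kmin,\kmax,\delta>0$ and $p\ge6/5$
\begin{equation}\label{bounds}
\kmin\le\kappa(s)\le\kmax,\quad |\S^*(s,\D)|\le\kmax(\delta+|\D|)^{p-1},\quad \S^*(s,\D):\D\ge\kmin(\delta+|\D|)^{p-2}|\D|^2 .
\end{equation}
The boundary temperature is extended to $\Omega$ as the steady solution. With $\G(s):=\int_0^s\kappa(\rho)\dd\rho$, this means
\begin{equation}\label{steady}
\thetah\in W^{1,2}(\Omega),\qquad 0<\tmin\le\thetah\le\tmax,\qquad \Gh:=\G(\thetah)\ \text{ is harmonic in }\Omega .
\end{equation}

Lyapunov functionals for such thermodynamically open systems were proposed in \cite{BMP}. The convergence of sufficiently regular solutions to $(\mathbf 0,\thetah)$ was shown in \cite{DPR} for constant $\kappa$. For weak solutions, exponential stability was proved in \cite{ABK24} when $p\ge11/5$; see \cite{BKW} for planar flows and \cite{FLS} for a related compressible problem.

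The closest work is \cite{ABK26}, where Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y introduced $b$-weak solutions and constructed them for $p\in(6/5,11/5)$. Their stability theorem uses the function
\begin{equation}\label{Lab}
L_{\alpha,\beta}(\vv,\thet,\thetah)=\beta|\vv|^2+\int_{\thetah}^{\thet}\Big(1-\Big(\frac{\G(\thetah)}{\G(\rho)}\Big)^\alpha\Big)\dd\rho .
\end{equation}
It gives the exponential decay of $\intO{L_{\alpha,\beta}}$ if $p\ge8/5$, $\alpha\in(1/2,2/3]$, $\alpha\ge2-5p/6$, and $b$ is a $(-\alpha)$-correction function. The rate is not identified and depends on the size of the data. For $p<8/5$ only the velocity is shown to decay. The obstruction is the convective term, which produces the integral of $\thet^{1-\alpha}|\vv|^2$.

We remove the restrictions on $p$, $\alpha$ and $b$ (Theorem~\ref{T1}), identify the rate (Theorem~\ref{T2}), and show that it cannot be improved (Theorem~\ref{T3}). The main step is to test the heat equation with functions of the \emph{difference} $\G(\thet)-\G(\thetah)$ in place of the quotient used in \eqref{Lab}. The convective term is then controlled by the thermal dissipation and $\nm{\vv}_2^2$ alone, so no product of $\vv$ with a power of $\thet$ has to be estimated. We also let the level at which the functional changes from quadratic to linear growth depend on the size of the solution. This yields estimates that are linear in the energy norm.

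Test functions of this type are classical for scalar equations; see \cite{AL,BG}, and \cite{BKW} for the present heat equation. From \cite{ABK26} we take the renormalization of the entropy inequality by Steklov averages, the resulting gradient estimate, and the removal of the boundary layer by Hardy's inequality. The use of the Sobolev inequality with the borderline exponent $\alpha=2/3$ goes back to \cite{ABK24}.

\subsection{Functional setting}
We write $\nm{\cdot}_q$ for the norm of $L^q(\Omega)$ and $Q_T=(0,T)\times\Omega$. The spaces $L^2_{0,\diver}$ and $W^{1,p}_{0,\diver}$ are the closures of the solenoidal fields from $\mathcal C_0^\infty(\Omega;\R^3)$ in $L^2$ and $W^{1,p}$. Since $\Omega$ is Lipschitz, $W^{1,2}_{0,\diver}$ contains all solenoidal fields from $W^{1,2}_0$. We often use that
\begin{equation}\label{orth}
\intO{\vv\cdot\nabla f}=0\qquad\text{for }\vv\in L^2_{0,\diver},\ f\in W^{1,2}(\Omega).
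\end{equation}
Differential inequalities in time hold in the sense of distributions on $(0,\infty)$. The positive constants $c$, $C$ may change from line to line, and $f\simeq g$ means $cf\le g\le Cf$. We abbreviate
\[
\thetat:=\thet-\thetah,\qquad w:=\G(\thet)-\Gh,\qquad\hat\kappa:=\kappa(\thetah),
\]
so that $\kmin|\thetat|\le|w|\le\kmax|\thetat|$. The variables $(s,\hat s)$ range over $\Sigma:=[\tmin,\infty)\times[\tmin,\tmax]$.

\subsection{Definition of the notion of solution}
We recall \cite[Definitions 1.1 and 1.2]{ABK26}.

\begin{definition}
Let $\gamma\in(-1,0)$. A function $b\in\mathcal C^1(\Sigma)$ is a $\gamma$-correction function if
\[
b(\hat s,\hat s)=1,\qquad0\le b\le Cs^\gamma,\qquad-Cs^{\gamma-1}\le\partial_1b\le0,\qquad|\partial_2b|\le Cs^\gamma .
\]
We put $B(s,\hat s):=\int_{\tmin}^sb(\rho,\hat s)\dd\rho$.
\end{definition}

\begin{definition}\label{def}
Let $\vv_0\in L^2_{0,\diver}$ and $\tmin\le\thet_0\in L^1(\Omega)$. A pair $(\vv,\thet)$ with $\thet\ge\tmin$ is a $b$-weak solution of \eqref{mom}--\eqref{ibc} if the following holds, where $\eta:=\ln\thet$ and $\nabla\thet:=\thet\nabla\eta$.
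\begin{itemize}
\item For all $T>0$ we have $\vv\in L^\infty(0,T;L^2_{0,\diver})\cap L^p(0,T;W^{1,p}_{0,\diver})$, $\thet\in L^\infty(0,T;L^1(\Omega))$ and $\eta-\ln\thetah\in L^2(0,T;W^{1,2}_0(\Omega))$.
\item As maps into $L^2(\Omega)$, $\vv$ is weakly continuous and $\eta$ is weakly right-continuous. Moreover, $\nm{\vv(t)-\vv_0}_2+\nm{\thet(t)-\thet_0}_1\to0$ as $t\to0_+$.
\item Equation \eqref{mom} holds weakly with solenoidal test functions from $\mathcal C_0^\infty(\Omega;\R^3)$, and
\begin{equation}\label{kin}
\ddt\nm{\vv}_2^2+2\intO{\S:\D\vv}\le0 .
\end{equation}
\item For all nonnegative $\varphi\in\mathcal C^1_0(\Omega)$,
\begin{equation}\label{ent}
\ddt\intO{\eta\varphi}+\intO{(\kappa(\thet)\nabla\eta-\eta\vv)\cdot\nabla\varphi}\ge\intO{\Big(\frac{\S:\D\vv}{\thet}+\kappa(\thet)|\nabla\eta|^2\Big)\varphi}.
\end{equation}
\item For all nonnegative $\varphi\in\mathcal C^1(\overline\Omega)$ with $\varphi=1$ on $\partial\Omega$,
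\begin{equation}\label{tot}
\begin{split}
\ddt\intO{\Big(\frac{|\vv|^2}2+\thet-B\varphi\Big)}\le{}&\intO{\big(b\,\vv\cdot\nabla\thet+\partial_2b\,\kappa(\thet)\nabla\thet\cdot\nabla\thetah\big)\varphi}\\
&+\intO{b\,\kappa(\thet)\nabla\thet\cdot\nabla\varphi}.
\end{split}
\end{equation}
Here $b$, $\partial_2b$ and $B$ are evaluated at $(\thet,\thetah)$, and all integrands are required to be integrable over $\Omega$, locally in time.
\end{itemize}
\end{definition}

In \cite{ABK26} the weak continuity properties are derived from bounds on the time derivatives, which we do not need otherwise. Thus every solution in the sense of \cite{ABK26} satisfies Definition~\ref{def}. By \cite[Theorem 1.3]{ABK26}, solutions exist for all initial data as above if $\S^*(s,\cdot)$ is monotone, $p\in(6/5,11/5)$ and $\gamma<-1/2$.

We call a time \emph{regular} if it is $0$ or a Lebesgue point of $t\mapsto(\vv(t),\thet(t))\in L^2\times L^1$. Almost every time is regular. The functionals whose evolution we follow are locally Lipschitz on $L^2\times L^1$. Hence their differential inequalities can be integrated between any two regular times.

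\subsection{Main results}
We measure the distance to the steady state by
\[
X(t):=\nm{\vv(t)}_2+\nm{\thetat(t)}_1,\qquad \cE(t):=\intO{\big(|\vv(t)|^2+\min\{|\thetat(t)|^2,|\thetat(t)|\}\big)} .
\]
The integrand in \eqref{Lab} has the sign of $\rho-\thetah$, and its modulus is comparable to $\min\{1,|\rho-\thetah|\}$ for $\rho\ge\tmin$. Therefore
\[
\intO{L_{\alpha,\beta}(\vv,\thet,\thetah)}\simeq\cE\qquad\text{for all }\alpha\in(0,1),\ \beta>0,
\]
and our estimates for $\cE$ apply to all the functionals of \cite{ABK24,ABK26}. For $K>0$ we also define
\begin{equation}\label{hK}
h_K(r):=\int_0^r\Big(1+\frac{|\rho|}K\Big)^{-5/3}\dd\rho,\qquad H_K(s,\hat s):=\int_{\hat s}^sh_K\big(\G(\rho)-\G(\hat s)\big)\dd\rho .
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{bounds} with $p\ge6/5$ and \eqref{steady}. Let $b$ be any $\gamma$-correction function, $\gamma\in(-1,0)$. There are $\mu,C>0$ such that every $b$-weak solution satisfies, for all regular $\sigma$ and all $\tau\ge\sigma$,
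\begin{equation}\label{main1}
X(\tau)\le Ce^{-\mu(\tau-\sigma)}\big(X(\sigma)+\nm{\vv(\sigma)}_2^2\big),\qquad\cE(\tau)\le Ce^{-\mu(\tau-\sigma)}\cE(\sigma).
\end{equation}
The constants depend neither on $b$ nor on $\thet_0$. They are independent of $\vv_0$ if $p\ge2$, and they depend only on an upper bound for $\nm{\vv_0}_2$ if $p<2$.

Moreover, for each $R>0$ there are $\beta,\mu_R>0$ such that $\cL:=\intO{(\beta|\vv|^2+H_1(\thet,\thetah))}$ satisfies $\cL\simeq\cE$ and, whenever $X(0)\le R$,
\begin{equation}\label{main1b}
\cL(\tau)\le e^{-\mu_R(\tau-\sigma)}\cL(\sigma)\qquad\text{for all regular }\sigma\le\tau .
\end{equation}
\end{theorem}

To describe the rate, we fix a continuous function $\nu:[\tmin,\tmax]\to(0,\infty)$ and a nondecreasing function $\omega:[0,1]\to[0,\infty)$ with $\omega(0_+)=0$. We require that for $r\in(0,1]$ and $(s,\hat s)\in\Sigma$
\begin{equation}\label{omega}
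|s-\hat s|\le r,\ |\D|\le r\ \implies\ |\kappa(s)-\kappa(\hat s)|\le\omega(r),\quad\S^*(s,\D):\D\ge(\nu(\hat s)-\omega(r))|\D|^2 .
\end{equation}
This is not an additional hypothesis, since $\nu\equiv\kmin\delta^{p-2}$ is always admissible with a suitable $\omega$. The best choice of $\nu$ is the zero-shear viscosity, when it exists. For $\S^*=\nu_0(s)(\delta+|\D|)^{p-2}\D$ this is $\nu=\delta^{p-2}\nu_0$, and then we even have, in the range of \eqref{omega},
\begin{equation}\label{omega2}
|\S^*(s,\D)-\nu(\hat s)\D|\le\omega(r)|\D| .
\end{equation}
With $\hat\nu:=\nu(\thetah)$, the principal eigenvalues of the linearized problem are
\begin{equation}\label{eig}
\Lv:=\min_{\mathbf 0\ne\vz\in W^{1,2}_{0,\diver}}\frac{\intO{\hat\nu|\D\vz|^2}}{\intO{|\vz|^2}},\qquad
\Lt:=\min_{0\ne z\in W^{1,2}_0(\Omega)}\frac{\intO{|\nabla z|^2}}{\intO{z^2/\hat\kappa}} .
\end{equation}
We put
\[
\Lambda:=\min\{\Lv,\Lt\},\qquad\Upsilon(t):=\begin{cases}e^{-\Lambda t}&\text{if }\Lv\ne\Lt,\\(1+t)e^{-\Lambda t}&\text{if }\Lv=\Lt.\end{cases}
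\]

\begin{theorem}\label{T2}
Under the assumptions of Theorem~\ref{T1}, for each $R>0$ there is $C>0$ such that every $b$-weak solution with $X(0)\le R$ satisfies, for all regular $\sigma$ and all $t\ge0$,
\begin{equation}\label{main2}
\begin{aligned}
X(\sigma+t)&\le C\,\Upsilon(t)\exp\Big(C\int_0^t\omega(e^{-\rho})\dd\rho\Big)X(\sigma),\\
\cE(\sigma+t)&\le C\,\Upsilon(t)^2\exp\Big(C\int_0^t\omega(e^{-\rho})\dd\rho\Big)\cE(\sigma).
\end{aligned}
\end{equation}
In particular, $X$ decays with every rate smaller than $\Lambda$. If
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)}r\dd r<\infty,
\end{equation}
then $X(\sigma+t)\le C\Upsilon(t)X(\sigma)$ and $\cE(\sigma+t)\le C\Upsilon(t)^2\cE(\sigma)$.
\end{theorem}

In the model case, \eqref{dini} holds if $\kappa$ and $\nu_0$ are locally H\"older continuous. No further regularity of $\Omega$ or $\thetah$ is needed.

For the last result, let $\ve$ and $\phi$ be minimizers for $\Lv$ and $\Lt$. As usual, $\phi$ is bounded and can be taken positive. We normalize them, and choose the sign of $\ve$, so that
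\[
\nm{\ve}_2=1,\qquad\intO{\phi}=1,\qquad c_*:=-\intO{\phi\,\ve\cdot\nabla\thetah}\ge0 .
\]
Let $\Upsilon_*(t):=e^{-\Lambda t}$ if $c_*=0$, and $\Upsilon_*:=\Upsilon$ if $c_*>0$.

\begin{theorem}\label{T3}
{\rm(i)} Assume in addition \eqref{omega2}. Let $\eps_n\to0_+$, and let $(\vv^n,\thet^n)$ be any $b$-weak solutions with initial data $(\eps_n\ve,\thetah+\eps_n\phi)$. Then there is $c>0$ such that for almost all $t>0$
\[
\liminf_{n\to\infty}\frac{X^n(t)}{X^n(0)}\ge c\,\Upsilon_*(t),\qquad\liminf_{n\to\infty}\frac{\cE^n(t)}{\cE^n(0)}\ge c\,\Upsilon_*(t)^2 .
\]
{\rm(ii)} Let $\omega:[0,\infty)\to[0,1/2]$ be continuous and nondecreasing, with $\omega(0)=0$, and suppose that \eqref{dini} fails. Take $\thetah\equiv\tmin=\tmax=1$, $\kappa(s)=1-\omega((s-1)_+)$, and $\S^*=\nu\D$ with a constant $\nu$ so large that $\Lv>\Lt$. Then \eqref{omega} holds, and every $b$-weak solution with $\vv_0=\mathbf 0$ and $\thet_0\not\equiv1$ satisfies $e^{\Lambda t}X(t)\to\infty$ as $t\to\infty$ along regular times.
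\end{theorem}

Thus the exponent in \eqref{main2} is optimal, and so is the condition \eqref{dini}. The factor $1+t$ at resonance is necessary whenever the principal modes are coupled, that is, whenever $c_*>0$.

The estimate in \cite{ABK26} has no prefactor $C$. We recover that form in \eqref{main1b} for an equivalent functional, but we do not claim that $\intO{L_{\alpha,\beta}}$ itself is monotone for $p<8/5$. In \eqref{main1} a prefactor is unavoidable. To see this, take $\kappa\equiv\thetah\equiv1$ and $\vv=\mathbf 0$. Let $\thet$ solve the heat equation with $\thet_0=1+M\varrho^{-3}\chi((x-x_0)/\varrho)^N$, where $\chi\ge0$ is a smooth bump function, $N(1-\alpha)\ge2$, $M\ge1$, and $\varrho$ is small. At $t=0$,
\[
\intO{L_{\alpha,\beta}}\ge cM,\qquad-\ddt\intO{L_{\alpha,\beta}}=\alpha\intO{\thet_0^{-1-\alpha}|\nabla\thet_0|^2}\le CM^{1-\alpha}\varrho^{3\alpha-2}.
\]
So without a prefactor the rate must degenerate for large data, and no rate is possible for $\alpha>2/3$.

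We do not treat $p<6/5$. In that range $W^{1,p}$ does not embed into $L^2$, and the existence of $b$-weak solutions is not known.

Theorems~\ref{T1}, \ref{T2} and \ref{T3} are proved in Sections~\ref{S2}, \ref{S3} and \ref{S4}, respectively. The Appendix collects the external tools.

\section{Stability of the steady state -- the proof of Theorem~\ref{T1}}\label{S2}
We fix a $b$-weak solution and write
\[
E:=\nm{\vv}_2^2,\qquad V:=\intO{\S:\D\vv}.
\]
We also fix a nonincreasing function $\xi\in\mathcal C^1(\R)$ with $\xi=1$ on $(-\infty,1]$ and $\xi=0$ on $[2,\infty)$.

\subsection{Long time behaviour of the velocity field}
Let $q:=\min\{p,2\}$. By \eqref{bounds},
\begin{equation}\label{coerc}
\S^*(s,\D):\D\ge c\min\{|\D|^2,|\D|^q\}\ge c\min\{|\D|^2,|\D|^{6/5}\}.
\end{equation}
We use the Sobolev and Korn inequalities and split $\Omega$ according to whether $|\D\vv|\le1$. This gives $\nm{\vv}_2\le C\nm{\D\vv}_{6/5}\le C(V^{1/2}+V^{1/q})$, and hence $V\ge c\min\{E,E^{q/2}\}$. Since $E\le\nm{\vv_0}_2^2$ by \eqref{kin}, we obtain $V\ge\mu_1E$ with $\mu_1:=c(1+\nm{\vv_0}_2)^{q-2}$. Consequently,
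\begin{equation}\label{vdecay}
E'+2\mu_1E\le0,\qquad E(\tau)\le e^{-2\mu_1(\tau-\sigma)}E(\sigma)\quad\text{for regular }\sigma\le\tau .
\end{equation}
The constants in \eqref{main1} will depend on the initial data only through $\mu_1$.

\subsection{Renormalization of the entropy inequality}

\begin{lemma}\label{L:ren}
Let $g\in\mathcal C^1(\Sigma)$ be nonnegative and vanish for large $s$, and put $\Gamma(s,\hat s):=\int_{\hat s}^sg(\rho,\hat s)\dd\rho$. Let $0\le\varphi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$. Assume that $\varphi\in W^{1,2}_0(\Omega)$, or that $g(\hat s,\hat s)=0$ for all $\hat s$. Then, with $g$ and $\Gamma$ evaluated at $(\thet,\thetah)$,
\begin{equation}\label{ren}
\ddt\intO{\Gamma\varphi}+\intO{g\varphi\,\vv\cdot\nabla\thet}+\intO{\kappa(\thet)\nabla\thet\cdot\nabla(g\varphi)}\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $F:=\kappa(\thet)|\nabla\eta|^2-\vv\cdot\nabla\eta$, which lies in $L^1(Q_T)$ for all $T$. Write $f_\ell(t):=\ell^{-1}\int_t^{t+\ell}f$. We drop the nonnegative term $\S:\D\vv/\thet$ in \eqref{ent} and average in time. By density, for almost all $t$ and all nonnegative $\zeta\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$,
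\[
\intO{\partial_t\eta_\ell\,\zeta}+\intO{(\kappa(\thet)\nabla\eta)_\ell\cdot\nabla\zeta}\ge\intO{F_\ell\,\zeta}.
\]
The function $Z(y,\hat s):=e^yg(e^y,\hat s)$ and its first derivatives are bounded and continuous for $y\ge\ln\tmin$. Let $0\le\psi\in\mathcal C_0^\infty(0,T)$. Under either assumption, $\zeta^\ell:=Z(\eta_\ell,\thetah)\varphi\psi$ has zero trace, so it is admissible. Moreover, $Z(\eta_\ell,\thetah)\partial_t\eta_\ell=\partial_t\Gamma(e^{\eta_\ell},\thetah)$, so the time derivative can be moved to $\psi$.

As $\ell\to0_+$, we have $\eta_\ell\to\eta$ in $L^2(0,T;W^{1,2}(\Omega))$. Hence $\zeta^\ell\to\thet g\varphi\psi$ in the same space, while $\zeta^\ell$ and $\Gamma(e^{\eta_\ell},\thetah)$ remain bounded. We can therefore pass to the limit in every term. The claim follows from the identity
\[
\kappa(\thet)\nabla\eta\cdot\nabla(\thet g\varphi)-F\thet g\varphi=\kappa(\thet)\nabla\thet\cdot\nabla(g\varphi)+g\varphi\,\vv\cdot\nabla\thet .\qedhere
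\]
\end{proof}

\subsection{Regularity of the temperature}

\begin{lemma}\label{L:reg}
For all $a\in(0,1/2)$ and $T>0$ we have $\thet^a-\thetah^a\in L^2(0,T;W^{1,2}_0(\Omega))$.
\end{lemma}

\begin{proof}
Let $\chi\in\mathcal C^1(\R;[0,1])$ vanish on $(-\infty,\tmax]$ and equal $1$ on $[2\tmax,\infty)$. For $k>2\tmax$ we use \eqref{ren} with $\varphi=1$ and $g(s)=\chi(s)s^{2a-1}\xi(s/k)$. Then $\Gamma$ depends only on $s$, and the convective term vanishes by \eqref{orth}. Uniformly in $k$, we have $0\le\Gamma\le Cs$ and $|g'|\le C$ on $[\tmin,2\tmax]$. Furthermore, $g'\le-(1-2a)s^{2a-2}$ on $(2\tmax,k)$, and $g'\le0$ on $[k,\infty)$. Hence
\[
\int_{Q_T\cap\{2\tmax<\thet<k\}}\thet^{2a-2}|\nabla\thet|^2\dd x\dd t\le C\nm{\thet}_{L^\infty(0,T;L^1)}+C\nm{\nabla\eta}_{L^2(Q_T)}^2 .
\]
So the functions $\min\{\thet,k\}^a-\thetah^a$ are bounded in $L^2(0,T;W^{1,2}_0(\Omega))$, and we let $k\to\infty$.
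\end{proof}

\subsection{Relative energy inequality}
The next lemma is the key to all our estimates. The exponent $p$ plays no role in it.

\begin{lemma}\label{L:rel}
Let $h\in\mathcal C^1(\R)$ be bounded and nondecreasing, with $h(0)=0$ and $h_\infty:=\lim_{r\to+\infty}h(r)>0$. Put $H(s,\hat s):=\int_{\hat s}^sh(\G(\rho)-\G(\hat s))\dd\rho$. Then
\begin{equation}\label{rel}
\ddt\intO{\Big(H(\thet,\thetah)+\frac{h_\infty}2|\vv|^2\Big)}+\intO{h'(w)|\nabla w|^2}\le\frac1{\kmin}\intO{|\vv|\,|\nabla\Gh|\,|h(w)|}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat functions $h$ that are constant for large $r$. Indeed, a general $h$ is approximated by $r\mapsto\int_0^rh'(\rho)\xi(\rho/k)\dd\rho$. We then let $k\to\infty$, using monotone convergence in the second term of \eqref{rel} and dominated convergence in the others. By homogeneity we may also assume that $h_\infty=1$. The function
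\[
g(s,\hat s):=1-h(\G(s)-\G(\hat s))
\]
is then admissible in Lemma~\ref{L:ren}, and $s-\Gamma(s,\hat s)=\hat s+H(s,\hat s)$.

\emph{Step 1: the boundary layer.} Let $d(x):=\operatorname{dist}(x,\partial\Omega)$. Choose $\varphi_n\in\mathcal C^1(\overline\Omega;[0,1])$ equal to $1$ near $\partial\Omega$, supported in $\{d\le1/n\}$, and with $|\nabla\varphi_n|\le Cn$. We subtract \eqref{ren} with $\varphi=1-\varphi_n$ from \eqref{tot} with $\varphi=\varphi_n$. This gives
\begin{equation}\label{sum}
\begin{split}
&\ddt\intO{\Big(\frac{|\vv|^2}2+\thet-\Gamma+(\Gamma-B)\varphi_n\Big)}\le\intO{\big(g\,\vv\cdot\nabla\thet+\kappa(\thet)\nabla\thet\cdot\nabla g\big)(1-\varphi_n)}\\
&\quad+\intO{\big(b\,\vv\cdot\nabla\thet+\partial_2b\,\kappa(\thet)\nabla\thet\cdot\nabla\thetah\big)\varphi_n}+\intO{(b-g)\kappa(\thet)\nabla\thet\cdot\nabla\varphi_n}.
\end{split}
\end{equation}
As $n\to\infty$, the terms containing the factor $\varphi_n$ disappear by dominated convergence. For the last term we put $a:=(1+\gamma)/2\in(0,1/2)$. Both $b$ and $g$ equal $1$ for $s=\hat s$, are locally Lipschitz, and are bounded by $Cs^\gamma$. Thus
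\[
|b-g|(s,\hat s)\le Cs^\gamma\min\{1,|s-\hat s|\}\le Cs^{a-1}|s^a-\hat s^a|\qquad\text{on }\Sigma .
\]
The last integrand in \eqref{sum} is therefore supported in $\{d\le1/n\}$ and bounded by $C|\nabla\thet^a|\,|\thet^a-\thetah^a|/d$. This function belongs to $L^1(Q_T)$ by Lemma~\ref{L:reg} and Theorem~\ref{A:hardy}. So this term disappears as well, and
\begin{equation}\label{sum2}
\ddt\intO{\Big(\frac{|\vv|^2}2+H(\thet,\thetah)\Big)}\le\intO{g\,\vv\cdot\nabla\thet}+\intO{\kappa(\thet)\nabla\thet\cdot\nabla g}.
\end{equation}

\emph{Step 2: the elliptic term.} We have $\kappa(\thet)\nabla\thet=\nabla w+\nabla\Gh$ and $\nabla g=-\nabla h(w)$. For almost all $t$, the function $h(w)$ lies in $W^{1,2}_0(\Omega)$. Since $\Gh$ is harmonic, the last integral in \eqref{sum2} equals $-\intO{h'(w)|\nabla w|^2}$.

\emph{Step 3: the convective term.} A direct computation gives
\[
\partial_2\Gamma(s,\hat s)=-1+\kappa(\hat s)J(s,\hat s),\qquad J(s,\hat s):=\int_{\hat s}^sh'(\G(\rho)-\G(\hat s))\dd\rho .
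\]
Because $h'\ge0$ and $\G'\ge\kmin$, we have $|J(\thet,\thetah)|\le|h(w)|/\kmin$. We now apply \eqref{orth} to $\Gamma(\thet,\thetah)$ and to $\thetah$, and obtain
\[
\intO{g\,\vv\cdot\nabla\thet}=-\intO{\partial_2\Gamma(\thet,\thetah)\,\vv\cdot\nabla\thetah}=-\intO{J(\thet,\thetah)\,\vv\cdot\nabla\Gh}.
\]
This proves \eqref{rel}.
\end{proof}

\subsection{A family of Lyapunov functionals}
We use Lemma~\ref{L:rel} with the functions $h_K$ from \eqref{hK}, for which $h_\infty=3K/2$. Set
\[
\cH_K:=\intO{H_K(\thet,\thetah)},\qquad\cD_K:=\intO{h_K'(w)|\nabla w|^2},\qquad y_K:=\cH_K+\tfrac34KE .
\]
The constants in this subsection do not depend on $K$. Since $|h_K(r)|\simeq\min\{|r|,K\}$, we have $H_K(\thet,\thetah)\simeq\min\{|\thetat|^2,K|\thetat|\}\simeq w^2/(1+|w|/K)$. In particular,
\begin{equation}\label{equiv}
\cH_K\le CK\nm{\thetat}_1,\qquad\nm{\thetat}_1\le C\big(\cH_K^{1/2}+\cH_K/K\big),\qquad y_1\simeq\cE .
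\end{equation}
Next, we define
\[
z:=\int_0^w\Big(1+\frac{|\rho|}K\Big)^{-5/6}\dd\rho .
\]
Both $z$ and $h_K(w)$ are Lipschitz functions of $(\thet^{1/6},\thetah)$ that vanish where $\thet=\thetah$. By Lemma~\ref{L:reg} they belong to $L^2(0,T;W^{1,2}_0(\Omega))$. Since $h_K'\le1$ and $h_K'(r)$ decreases in $|r|$,
\begin{equation}\label{z}
\nm{\nabla h_K(w)}_2^2\le\nm{\nabla z}_2^2=\cD_K,\qquad w^2\le(1+|w|/K)^{5/3}z^2 .
\end{equation}
Hence $H_K(\thet,\thetah)\le Cz^2(1+|w|/K)^{2/3}$. The H\"older inequality and the embedding $W^{1,2}_0\hookrightarrow L^6$ now give, for every measurable $A\subset\Omega$,
\begin{equation}\label{poinc}
\int_AH_K(\thet,\thetah)\dd x\le C\big(|A|+\nm{\thetat}_1/K\big)^{2/3}\cD_K .
\end{equation}

It remains to estimate the right-hand side of \eqref{rel}. For $\zeta\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$, testing $\Delta\Gh=0$ with $\zeta^2\Gh$ yields $\nm{\zeta\nabla\Gh}_2\le2\nm{\Gh}_\infty\nm{\nabla\zeta}_2$. With $\zeta=h_K(w)$, we see that the right-hand side of \eqref{rel} is at most $CE^{1/2}\cD_K^{1/2}$. By the Young inequality,
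\begin{equation}\label{key}
y_K'+(1-\epsilon)\cD_K\le\frac C\epsilon E
\end{equation}
for every continuous function $\epsilon=\epsilon(t)$ with values in $(0,1]$.

\subsection{Long time behaviour of the temperature}
Let $\sigma\le\tau$ be regular, and put $N:=X(\sigma)+E(\sigma)$. We first integrate \eqref{rel} with $h=2h_K/(3K)$ and let $K\to0_+$. Here $|h|\le1$, and $H(\thet,\thetah)\to|\thetat|$ with $0\le H(\thet,\thetah)\le|\thetat|$. Using \eqref{vdecay}, we get
\begin{equation}\label{L1}
\nm{\thetat(\tau)}_1\le\nm{\thetat(\sigma)}_1+\frac12E(\sigma)+\frac{\nm{\nabla\Gh}_2}{\kmin}\int_\sigma^\tau E^{1/2}\dd t\le CN .
\end{equation}
If $N=0$, the solution is steady after the time $\sigma$, so we assume that $N>0$.

Let $K$ satisfy $N\le C_0K$, where $C_0$ is a fixed constant. By \eqref{L1} and \eqref{poinc} with $A=\Omega$, we have $\cH_K\le C\cD_K$ on $(\sigma,\infty)$. Then \eqref{key} with $\epsilon=1/2$ gives $y_K'+2\mu y_K\le C(1+K)E$ on $(\sigma,\infty)$, for some $\mu\in(0,\mu_1/2]$. Together with \eqref{vdecay}, this implies
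\begin{equation}\label{ydecay}
y_K(\tau)\le Ce^{-2\mu(\tau-\sigma)}\big(y_K(\sigma)+(1+K)E(\sigma)\big).
\end{equation}

Choose $K=N$. Then $E(\sigma)\le\min\{N,N^2\}$, so by \eqref{equiv} the bracket in \eqref{ydecay} is at most $CN^2$. Using \eqref{equiv} once more, we obtain $\nm{\thetat(\tau)}_1\le Ce^{-\mu(\tau-\sigma)}N$. In view of \eqref{vdecay}, this proves the first estimate in \eqref{main1}.

For the second one, note that
\begin{equation}\label{XE}
\cE\le X+E\le C(\cE^{1/2}+\cE).
\end{equation}
If $\cE(\sigma)\ge1$, then $N\le C\cE(\sigma)$, and the claim follows from the first estimate and \eqref{vdecay}. If $\cE(\sigma)<1$, then $N\le C_0$, and the claim is \eqref{ydecay} with $K=1$.

Finally, let $X(0)\le R$. Then \eqref{L1} with $\sigma=0$ and \eqref{poinc} give $\cD_1\ge2c_R\cH_1$ for some $c_R>0$. For $\beta>3/4$ we add $\beta-3/4$ times the first inequality in \eqref{vdecay} to \eqref{key} with $K=1$ and $\epsilon=1/2$. This yields
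\[
\cL'+c_R\cH_1+\big(2\mu_1(\beta-\tfrac34)-C\big)E\le0 ,
\]
and \eqref{main1b} follows if $\beta$ is large.

\subsection{Extension to all times}\label{ss:all}
So far $\tau$ was regular. The functions $j_1(r):=\max\{-r,e^r-1\}$ and $j_2(r):=e^r-1-r$ are convex and nonnegative, and on $\Sigma$
\[
j_1(\ln s-\ln\hat s)\simeq|s-\hat s|,\qquad j_2(\ln s-\ln\hat s)\simeq\min\{|s-\hat s|^2,|s-\hat s|\}.
\]
So $X$ and $\cE$ are comparable to functionals of $(\vv,\eta)$ that are weakly lower semicontinuous in $L^2$. We approach an arbitrary $\tau$ from the right by regular times and use the weak right-continuity of $(\vv,\eta)$. This gives \eqref{main1} for all $\tau\ge\sigma$, with a larger $C$. Theorem~\ref{T1} is proved.\qed

\section{Rate of convergence -- the proof of Theorem~\ref{T2}}\label{S3}
We show that, near the steady state in $L^2\times L^1$, the dissipations $V$ and $\cD_K$ satisfy Poincar\'e inequalities with almost the constants \eqref{eig}. The following two lemmas hold at almost every fixed time.

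\subsection{Dissipation of the velocity}
The difficulty is that $\vv$ need not belong to $W^{1,2}$ when $p<2$, and that $\thet$ is not uniformly close to $\thetah$.

\begin{lemma}\label{L:v}
There are $\lambda\in(0,1/4)$ and $C>0$ such that $X\le1$ implies
\[
V\ge\big(\Lv-C\omega(X^{1/2})-CX^\lambda\big)E .
\]
\end{lemma}

\begin{proof}
Put $\eps:=\nm{\vv}_2$ and $\Psi(r):=\min\{r^2,r^{6/5}\}$. We may assume that $\eps>0$ and $V\le\Lv\eps^2$. Then \eqref{coerc} gives $\intO{\Psi(|\D\vv|)}\le C\eps^2$.

\emph{Step 1: Lipschitz truncation.} Extend $\vv$ by zero to $\R^3$. Since $\diver\vv=0$, we have $\nabla\vv=2\nabla\Delta^{-1}\diver\D\vv$. This singular integral operator and the Hardy--Littlewood maximal operator $\mathcal M$ are bounded on $L^2(\R^3)$ and on $L^{6/5}(\R^3)$. We apply them separately to the parts of $\D\vv$ where $|\D\vv|\le1$ and where $|\D\vv|>1$. It follows that
\[
\int_{\R^3}\Psi(\mathcal M(\nabla\vv))\dd x\le C\eps^2 .
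\]
Hence the set $U:=\Omega\cap(\{\mathcal M\vv>1\}\cup\{\mathcal M(\nabla\vv)>1\})$ satisfies $|U|\le C\eps^2$. Let $\bar\vv$ be the truncation from Theorem~\ref{A:lip}. Almost everywhere in $\Omega\setminus U$ we have $\nabla\bar\vv=\nabla\vv$ and $|\nabla\vv|\le1$. Therefore
\[
\nm{\nabla\bar\vv}_2^2+\nm{\nabla(\vv-\bar\vv)}_{6/5}^{6/5}\le C|U|+C\intO{\Psi(|\nabla\vv|)}\le C\eps^2 .
\]
By the Sobolev inequality, $\nm{\vv-\bar\vv}_2\le C\eps^{5/3}$.

\emph{Step 2: duality.} Let $r:=X^{1/2}$ and $A:=U\cup\{|\D\vv|>r\}\cup\{|\thetat|>r\}$. The Chebyshev inequality gives
\[
|A|\le C\eps^2+C\eps^2/r^2+\nm{\thetat}_1/r\le CX^{1/2}.
\]
Let $(\vz,\pi)$ solve the Stokes problem of Lemma~\ref{A:meyers} with right-hand side $\vv$, so that $\nm{\nabla\vz}_{q_0}+\nm{\pi}_{q_0}\le C\eps$ with $q_0>2$. Testing with $\vz$ and using \eqref{eig}, we get $\intO{\hat\nu|\D\vz|^2}\le\eps^2/\Lv$.

Now we test with $\bar\vv$, and put $I:=\int_{\Omega\setminus A}\hat\nu|\D\vv|^2\dd x$. Outside $A$ we have $\D\bar\vv=\D\vv$ and $\diver\bar\vv=0$. On $A$ we use the H\"older inequality. This gives
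\[
\eps^2-C\eps^{8/3}\le\intO{\vv\cdot\bar\vv}=\intO{\big(\hat\nu\,\D\vz:\D\bar\vv-\pi\diver\bar\vv\big)}\le\eps\Big(\frac I{\Lv}\Big)^{1/2}+C\eps^2|A|^{\frac12-\frac1{q_0}} .
\]
Consequently $I\ge\Lv(1-CX^\lambda)\eps^2$ with $\lambda:=\frac14-\frac1{2q_0}$. Finally, \eqref{omega} yields $V\ge(1-C\omega(r))_+I$, and the lemma follows.
\end{proof}

\subsection{Dissipation of the temperature}

\begin{lemma}\label{L:t}
Let $K>0$ and $m:=\nm{\thetat}_1/\min\{1,K\}$. If $m\le1$, then
\[
\cD_K\ge2\big(\Lt-C\omega(m^{1/2})-Cm^{1/3}\big)\cH_K,
\]
where $C$ does not depend on $K$.
\end{lemma}

\begin{proof}
We may assume that $m>0$. Let $r:=m^{1/2}$ and $A:=\{|\thetat|>r\min\{1,K\}\}$, so that $|A|\le r$. By \eqref{poinc}, the integral of $H_K(\thet,\thetah)$ over $A$ is at most $Cm^{1/3}\cD_K$. Outside $A$ we use $|h_K(\rho)|\le|\rho|$, \eqref{omega} and \eqref{z}:
\[
H_K(\thet,\thetah)=\int_0^w\frac{h_K(\rho)\dd\rho}{\kappa(\G^{-1}(\Gh+\rho))}\le(1+C\omega(r))\frac{w^2}{2\hat\kappa}\le(1+C\omega(r)+Cr)\frac{z^2}{2\hat\kappa}.
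\]
By \eqref{eig}, $\Lt\intO{z^2/\hat\kappa}\le\cD_K$. Altogether, $2\Lt\cH_K\le(1+C\omega(r)+Cm^{1/3})\cD_K$, which implies the claim.
\end{proof}

\subsection{Conclusion}
From now on the constants may depend on $R$. By Theorem~\ref{T1}, $X\le C$ at all times. We fix a regular $\sigma$, which we take as the new origin of time. We may assume that $X(0)>0$. Let $K$ be either $1$ or $X(0)$. In both cases $K\le C$, and \eqref{main1} gives
\begin{equation}\label{small}
X(t)\le Ce^{-\mu t}\min\{1,K\}.
\end{equation}
So there is $t_0$, independent of the solution, such that $X(t)\le e^{-\mu t/2}\min\{1,K\}$ for $t\ge t_0$. By Lemmas~\ref{L:v} and~\ref{L:t}, there are $c\in(0,1]$ and $C$ such that for almost all $t>0$
\begin{equation}\label{gap}
V\ge(\Lv-\varpi)E,\qquad\cD_K\ge2(\Lt-\varpi)\cH_K,\qquad\varpi(t):=C\big(\omega(e^{-ct})+e^{-ct}\big).
\end{equation}
For $t<t_0$ these inequalities are trivial once $C$ is large. A change of variables shows that
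\[
\Pi(t):=\int_0^t\varpi(\rho)\dd\rho\le C+C\int_0^t\omega(e^{-\rho})\dd\rho .
\]

From \eqref{kin} and \eqref{gap} we obtain, for regular $t$,
\begin{equation}\label{Esharp}
E(t)\le e^{-2\Lv t+2\Pi(t)}E(0).
\end{equation}
Next we insert \eqref{gap} into \eqref{key} and write $\cH_K=y_K-\frac34KE$. This gives
\[
y_K'+2\big(\Lt(1-\epsilon)-\varpi\big)y_K\le\frac C\epsilon E .
\]
By the Gronwall lemma and \eqref{Esharp},
\[
e^{-2\Pi(t)}y_K(t)\le e^{-2\Lt\int_0^t(1-\epsilon)}y_K(0)+CE(0)\int_0^te^{-2\Lt\int_\rho^t(1-\epsilon)}\,\frac{e^{-2\Lv\rho}}{\epsilon(\rho)}\dd\rho .
\]
For a fixed regular $t$ we choose
\[
\epsilon(\rho):=\begin{cases}(\Lt-\Lv)/(2\Lt)&\text{if }\Lv<\Lt,\\ e^{-(\Lv-\Lt)\rho}&\text{if }\Lv>\Lt,\\ 1/(1+t)&\text{if }\Lv=\Lt.\end{cases}
\]
In the first case $\Lt(1-\epsilon)$ is a constant larger than $\Lv$. In the other two cases $\int_0^t\epsilon\le C$. Evaluating the integral, we find in all three cases that
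\begin{equation}\label{ysharp}
y_K(t)\le C\,\Upsilon(t)^2e^{2\Pi(t)}\big(y_K(0)+E(0)\big).
\end{equation}

For $K=1$ this is the second estimate in \eqref{main2}. For $K=X(0)$, \eqref{equiv} and \eqref{small} show that $y_K+E\le CK^2$ at all times. Hence \eqref{equiv} gives $\nm{\thetat}_1\le Cy_K^{1/2}$. Now \eqref{ysharp} and \eqref{Esharp} imply the first estimate in \eqref{main2}. Both estimates extend to all $t$ as in Section~\ref{ss:all}.

Finally, $\int_0^t\omega(e^{-\rho})\dd\rho=\int_{e^{-t}}^1\omega(r)r^{-1}\dd r$. This quantity is always $o(t)$, and it is bounded under \eqref{dini}. Theorem~\ref{T2} is proved.\qed

\section{Optimality -- the proof of Theorem~\ref{T3}}\label{S4}

\subsection{A lower bound for the temperature}
Consider any $b$-weak solution. Let $g(s):=\xi(s/(\tmax+1))$, and define
\[
\Theta:=\int_{\thetah}^\thet g(\rho)\dd\rho,\qquad W:=\int_{\thetah}^\thet\kappa(\rho)g(\rho)\dd\rho,\qquad m(t):=\intO{\Theta\phi}.
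\]
The functions $\Theta$ and $W$ are uniformly bounded and lie in $W^{1,2}_0(\Omega)$ for almost all $t$. Moreover, $m\le\nm{\phi}_\infty\nm{\thetat}_1$.

We apply Lemma~\ref{L:ren} with $\varphi=\phi$ and drop the term containing $g'\le0$. We have $g(\thet)\nabla\thet=\nabla\Theta+\nabla\thetah$ and $\kappa(\thet)g(\thet)\nabla\thet=\nabla W+\nabla\Gh$. Using \eqref{orth}, \eqref{steady} and $-\Delta\phi=\Lt\phi/\hat\kappa$, we arrive at
\begin{equation}\label{lower}
m'\ge-\Lt\intO{\frac{W\phi}{\hat\kappa}}+\intO{\Theta\,\vv\cdot\nabla\phi}-\intO{\phi\,\vv\cdot\nabla\thetah}.
\end{equation}

\subsection{Proof of (i)}
We fix $T>0$, omit the index $n$ where possible, and put $r:=\eps^{1/4}$. By \eqref{kin} and Theorem~\ref{T1}, for all $t$,
\begin{equation}\label{apr}
X(t)\le C\eps,\qquad\cE(t)+\int_0^\infty V\dd\rho\le C\eps^2,\qquad|\{|\thetat(t)|>r\}|\le C\eps^{3/2}.
\end{equation}

\emph{The velocity.} Let $A:=Q_T\cap(\{|\D\vv|>r\}\cup\{|\thetat|>r\})$. By \eqref{coerc} and \eqref{apr}, $|A|\le C\eps^{3/2}$ and $\nm{\D\vv}_{L^2(Q_T\setminus A)}\le C\eps$. The bounds \eqref{bounds} imply $|\S|+|\D\vv|\le C(1+\S:\D\vv)$. Using this on $A$, and \eqref{omega2} outside $A$, we get
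\begin{equation}\label{lin}
\int_A|\D\vv|\dd x\dd t\le C\eps^{3/2},\qquad\nm{\S-\hat\nu\D\vv}_{L^1(Q_T)}\le C\eps^{3/2}+C\omega(r)\eps=o(\eps).
\end{equation}

Let $\vu^n:=\vv^n/\eps_n$, extended by zero outside $\Omega$. Along a subsequence, $\vu^n$ converges weakly$^*$ in $L^\infty(0,T;L^2)$ to some $\vu$. By \eqref{lin}, $\D\vu^n$ is the sum of a sequence bounded in $L^2$ and a sequence tending to zero in $L^1$. Hence $\D\vu\in L^2((0,T)\times\R^3)$, and the Korn inequality gives $\vu\in L^2(0,T;W^{1,2}_{0,\diver})$. Furthermore, $\S^n/\eps_n\rightharpoonup\hat\nu\D\vu$ and $\vv^n\otimes\vv^n/\eps_n\to0$ in $L^1(Q_T)$.

The weak form of \eqref{mom} now shows that, for all $t\in[0,T]$ and all solenoidal $\vz\in\mathcal C_0^\infty(\Omega;\R^3)$,
\[
\intO{\vu^n(t)\cdot\vz}\to\intO{\ve\cdot\vz}-\int_0^t\intO{\hat\nu\,\D\vu:\D\vz}\dd\rho .
\]
Thus $\vu$ is the unique energy solution of the linear Stokes problem with viscosity $\hat\nu$ and initial value $\ve$. This solution is $e^{-\Lv t}\ve$. Consequently, for the whole sequence and every $t$,
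\begin{equation}\label{vlim}
\vu^n(t)\rightharpoonup e^{-\Lv t}\ve\ \text{ in }L^2(\Omega),\qquad\liminf_{n\to\infty}\frac{\nm{\vv^n(t)}_2}{\eps_n}\ge e^{-\Lv t}.
\end{equation}

\emph{The temperature.} Where $|\thetat|\le r\le1$, we have $\Theta=\thetat$ and $|W-\hat\kappa\Theta|\le\omega(r)|\thetat|$. Elsewhere we use the boundedness of $\Theta$ and $W$. By \eqref{apr}, uniformly in time,
\[
\nm{W/\hat\kappa-\Theta}_1=o(\eps),\qquad\nm{\Theta\nabla\phi}_2\le r\nm{\nabla\phi}_2+C\nm{\nabla\phi}_{L^2(\{|\thetat|>r\})}=o(1).
\]
So \eqref{lower} becomes
\[
m'+\Lt m\ge-\intO{\phi\,\vv\cdot\nabla\thetah}-o(\eps),
\]
and $m(0)=\eps\nm{\phi}_2^2$ for small $\eps$. Let $t$ be regular for all $n$. We integrate up to $t$ and use \eqref{vlim} to obtain
\[
\liminf_{n\to\infty}\frac{m^n(t)}{\eps_n}\ge\nm{\phi}_2^2\,e^{-\Lt t}+c_*\int_0^te^{-\Lt(t-\rho)-\Lv\rho}\dd\rho .
\]
Since $X^n(0)=2\eps_n$, this and \eqref{vlim} give the first assertion. The second follows because $\cE^n(0)\le C\eps_n^2$, and $X^n\le C(\cE^n)^{1/2}$ by \eqref{XE} and \eqref{apr}.

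\subsection{Proof of (ii)}
Condition \eqref{omega} is immediate, since $\hat s=1$ is the only value involved. We have $\vv=\mathbf 0$, $\hat\kappa=1$, $\Lambda=\Lt$, $\Theta\ge0$ and $m(0)>0$.

The function $P(r):=\int_0^r\omega(\rho)\dd\rho$ is convex and satisfies $P(r)\ge\frac r2\omega(\frac r2)$. Since $\int_1^sg\le s-1$ and $\omega$ is nondecreasing,
\[
W=\Theta-\int_1^\thet\omega(s-1)g(s)\dd s\le\Theta-P(\Theta).
\]
By \eqref{lower} and the Jensen inequality,
\[
m'\ge-\Lambda m+\Lambda P(m)\ge-\Lambda m+\tfrac\Lambda2\,\omega(m/2)\,m .
\]
In particular, $m(t)\ge m(0)e^{-\Lambda t}$. We insert this bound in the argument of $\omega$ and obtain, for regular $t$,
\[
e^{\Lambda t}m(t)\ge m(0)\exp\Big(\frac\Lambda2\int_0^t\omega\big(\tfrac12m(0)e^{-\Lambda\rho}\big)\dd\rho\Big).
\]
The right-hand side tends to infinity because \eqref{dini} fails. As $m\le CX$, Theorem~\ref{T3} is proved.\qed

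\appendix
\section{Auxiliary tools}
In all statements, $\Omega\subset\R^3$ is a bounded Lipschitz domain.

\begin{theorem}[Hardy's inequality, see \cite{KM}]\label{A:hardy}
There is $C=C(\Omega)$ such that $\nm{f/\operatorname{dist}(\cdot,\partial\Omega)}_2\le C\nm{\nabla f}_2$ for all $f\in W^{1,2}_0(\Omega)$.
\end{theorem}

The next result is the Lipschitz truncation of Acerbi and Fusco, in the form given in \cite[Section~2]{DMS}, with both truncation levels equal to $1$.

\begin{theorem}\label{A:lip}
Let $\vv\in W^{1,1}_0(\Omega;\R^3)$ be extended by zero. There is $\bar\vv\in W^{1,\infty}(\Omega;\R^3)$ with zero trace such that $\nm{\nabla\bar\vv}_\infty\le C(\Omega)$, and $\bar\vv=\vv$ almost everywhere outside $\{\mathcal M\vv>1\}\cup\{\mathcal M(\nabla\vv)>1\}$.
\end{theorem}

The last tool is a standard estimate of Meyers type.

\begin{lemma}\label{A:meyers}
Let $\hat\nu$ be measurable, bounded, and bounded away from zero. There are $q_0>2$ and $C>0$ such that for every $\mathbf f\in L^2(\Omega;\R^3)$ the problem
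\[
-\diver(\hat\nu\D\vz)+\nabla\pi=\mathbf f,\qquad\diver\vz=0
\]
has a weak solution $(\vz,\pi)\in W^{1,q_0}_0\times L^{q_0}$ with $\nm{\nabla\vz}_{q_0}+\nm{\pi}_{q_0}\le C\nm{\mathbf f}_2$.
\end{lemma}

\begin{proof}
Let $L^q_0$ denote the functions in $L^q(\Omega)$ with zero mean. The operator
\[
(\vz,\pi)\mapsto\big(-\diver(\hat\nu\D\vz)+\nabla\pi,\ \diver\vz\big)
\]
is bounded from $W^{1,q}_0\times L^q_0$ to $W^{-1,q}\times L^q_0$ for $q\in[3/2,3]$. For $q=2$ it is an isomorphism, by the Korn inequality, the Lax--Milgram lemma and the solvability of the divergence equation. On a Lipschitz domain both families of spaces are complex interpolation scales; see \cite[Section~2]{JK}. By the theorem of \v{S}ne\u{\i}berg \cite{Sn}, the interior parameters at which a bounded operator between two such scales is an isomorphism form an open set. Hence the operator is an isomorphism for some $q_0\in(2,3)$. It remains to note that $L^2\hookrightarrow W^{-1,q_0}$.
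\end{proof}

\end{document}
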